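\documentclass[a4paper,11pt]{article}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\OPT}{\operatorname{opt}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\ints}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Robust randomized matchings: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alice draws a random matching of a weighted graph. Bob, who knows only its distribution, names a number $k$, and Alice keeps her $k$ heaviest edges. Matuschke, Skutella, and Soto proved that she can secure, in expectation, a $1/\ln(4)$ fraction of the best weight attainable with $k$ edges, and that this guarantee holds in every bit-concave independence system.

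We give a short proof of their theorem in its full generality. We keep their random rounding of the weights to powers of $2$ and replace the main part of their proof, an induction over minors, by a direct estimate. It shows that, for the rounded weights, a maximum weight set with the fewest elements is optimal for all $k$ at once.
\end{abstract}

\section{Introduction}

In the robust matching game of Hassin and Rubinstein~\cite{HR}, Alice must commit to a matching in a weighted graph before Bob reveals how many edges she may use. If he allows $k$ edges, the $k$ heaviest edges of her matching are measured against the best matching with at most $k$ edges. Hassin and Rubinstein showed that Alice can always achieve the ratio $1/\sqrt{2} \approx 0.707$. On a path with edge weights $1, \sqrt{2}, 1$, no single matching does better.

Matuschke, Skutella, and Soto~\cite{MSS} discovered that randomization raises the guarantee to $1/\ln(4) \approx 0.721$. The only property of matchings that they need is that the optimal value is concave in $k$ whenever all weights are powers of $2$. In this note we give a simpler derivation of their guarantee from the same hypothesis.

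\subsubsection*{Notation}
Throughout, $E$ is a finite nonempty set and $\calI \subseteq 2^E$ is an \emph{independence system}, that is, a nonempty family closed under taking subsets. Its members are called \emph{independent}. Given $w \colon E \to \reals_+$ and an integer $k \geq 0$, we write $w(S) = \sum_{e \in S} w_e$ and
\[
  \OPT_k = \max \{w(S) \,:\, S \in \calI,\ |S| \leq k\}.
\]
The set $S_k$ consists of the $k$ heaviest elements of $S$, with ties broken by a fixed order, or of all of $S$ if $|S| < k$. A random independent set $A$ is \emph{$\alpha$-robust} if $\E[w(A_k)] \geq \alpha \cdot \OPT_k$ for every $k$. We use the same term when $A$ is deterministic.

A \emph{bit-function} is a weight function with values in $\{0\} \cup \{2^\ell : \ell \in \ints\}$. The system $\calI$ is \emph{bit-concave} if every bit-function satisfies
\begin{equation}\label{eq:concave}
  \OPT_k + \OPT_{k+2} \ \leq \ 2\OPT_{k+1} \qquad \text{for all } k \geq 0.
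\end{equation}
In~\cite{MSS}, bit-functions are strictly positive. Admitting the value $0$ gives the same class of systems: replace every zero by $2^{-n}$ and let $n \to \infty$ in~\eqref{eq:concave}, using that $\OPT_k$ is continuous in~$w$.

\subsection{Related work}
The deterministic bound $1/\sqrt{2}$ was extended to matroid intersection by Fujita, Kobayashi, and Makino~\cite{FKM}, and to all $2$-extendible systems by Kakimura and Makino~\cite{KM}. Kobayashi and Takazawa~\cite{KT} studied randomized strategies for knapsack constraints and for general independence systems.

The proof in~\cite{MSS} has two parts. The first rounds the weights down to a randomly shifted geometric sequence, a technique also used for streaming matchings by Epstein, Levin, Mestre, and Segev~\cite{ELMS}. The second shows that lexicographically maximal sets of a bit-concave system are $1$-robust for bit-functions. This is where most of the work lies. Bit-concavity is first shown to survive deletion, contraction, and truncation. An induction over the resulting minors then reduces a counterexample to two complementary sets, whose lexicographic comparison leads to a contradiction.

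The closest later work that we know of is by B\'erczi, Kir\'aly, Yamaguchi, and Yokoi~\cite{BKYY}. For matchings and matroid intersection, they show that lexicographically maximal solutions have maximum weight if distinct weights differ by a factor of at least $2$, and that the converse holds if the factor exceeds $2$. Their argument rests on an exchange lemma, which they prove separately for graphs and for matroids, in the latter case from the weighted augmenting path algorithm. Their theorems concern the total weight, without a cardinality bound, and do not cover general bit-concave systems.

\subsection{Our contribution}
We give a new proof of the main result of~\cite{MSS}.

\begin{theorem}[Matuschke, Skutella, and Soto~\cite{MSS}]\label{thm:main}
For every bit-concave system and every non-negative weight function, there is a $1/\ln(4)$-robust random independent set. In particular, this holds for matchings, $b$-matchings, strong $2$-exchange systems, and the intersection of two matroids.
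\end{theorem}

The new ingredient is the proof of Lemma~\ref{lem:peel}, which takes the place of the entire second part described above. It starts from a maximum weight set and removes the elements one at a time, lightest first. Each step is justified by the fact that a positive multiple of $t$ is at least $t$. The argument needs no minors, no lexicographic order, and no exchange lemma, and it treats all bit-concave systems at once. The algorithmic form of the theorem and the statement of~\cite{MSS} on lexicographically maximal sets follow as corollaries.

The rounding in Section~\ref{sec:rounding} is that of~\cite{MSS}, and the concavity of the examples in Section~\ref{sec:examples} is known. We include both proofs to keep the note self-contained.

\section{Randomized robustness}

Alice's strategy is to round the weights at random and then to play a set that has maximum rounded weight and, subject to this, as few elements as possible. Section~\ref{sec:rounding} accounts for the loss in rounding, and Section~\ref{sec:peel} shows that nothing further is lost.

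\subsection{Rounding to bit-functions}\label{sec:rounding}

\begin{lemma}[\cite{MSS}]\label{lem:round}
If $\calI$ has a $1$-robust set for every bit-function, then it has a $1/\ln(4)$-robust random set for every $w \colon E \to \reals_+$.
\end{lemma}

\begin{proof}
Draw $x$ uniformly from $[0,1)$. Obtain $w^x$ by rounding each positive weight down to the nearest number of the form $2^{x+\ell}$ with $\ell \in \ints$; zero weights stay zero. If $w_e > 0$, then $w^x_e = 2^{-u} w_e$, where $u$, the fractional part of $\log_2 w_e - x$, is uniform on $[0,1)$. Hence every $e \in E$ satisfies
\[
  \E[w^x_e] \ = \ w_e \int_0^1 2^{-u}\,du \ = \ \frac{w_e}{\ln(4)}.
\]
As $x$ varies, $2^{-x} w^x$ runs through finitely many bit-functions. Fix a $1$-robust set for each of them, and let $A^x$ be the one belonging to $x$. It is $1$-robust for $w^x$ as well. Given $k$, let $S$ attain $\OPT_k$ for the weights $w$. Rounding is monotone, so $A^x_k$ consists of heaviest elements of $A^x$ also with respect to $w^x$. Thus $w(A^x_k) \geq w^x(A^x_k) \geq w^x(S)$, and the right-hand side has expectation $\OPT_k/\ln(4)$.
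\end{proof}

\subsection{Bit-concave systems have $1$-robust sets}\label{sec:peel}

\begin{lemma}\label{lem:peel}
Let $\calI$ be bit-concave and let $w$ be a bit-function. Among the independent sets of maximum weight, let $A$ be one with the fewest elements. Then $A$ is $1$-robust.
\end{lemma}

\begin{proof}
Clearly $w(A_k) = \OPT_k$ for $k \geq |A|$. We assume this equality for some $k$ with $1 \leq k \leq |A|$ and deduce it for $k-1$. The choice of $A$ gives $\OPT_{|A|} > \OPT_{|A|-1}$, so by concavity $\OPT_k > \OPT_{k-1}$.

Let $t$ be the smallest weight in $A_k$, which is positive by the choice of $A$. Call an element \emph{heavy} if it weighs at least $t$, and let $f(j)$ be the maximum weight of an independent set consisting of at most $j$ heavy elements. The function $f$ is concave, because it is the function $\OPT$ of the bit-function obtained by setting all other weights to $0$. Its values are multiples of $t$, because heavy weights are powers of $2$ no smaller than~$t$. Moreover,
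\[
  f(k) \ = \ w(A_k) \ = \ \OPT_k \ > \ \OPT_{k-1} \ \geq \ f(k-1).
\]
So the $k$th increment of $f$ is at least $t$, and by concavity so are all earlier ones. This means that $f(j) + (k-j)t \leq f(k)$ for $0 \leq j \leq k$.

Now let $B$ be any independent set with at most $k-1$ elements, $j$ of which are heavy. Each of the others weighs less than $t$, so
\[
  w(B) \ \leq \ f(j) + (k-1-j)t \ \leq \ f(k) - t \ = \ w(A_{k-1}). \qedhere
\]
\end{proof}

Lemmas~\ref{lem:round} and~\ref{lem:peel} prove Theorem~\ref{thm:main} for all bit-concave systems. We next recover two accompanying results of~\cite{MSS}.

\begin{corollary}\label{cor:compute}
In a bit-concave system, a $1/\ln(4)$-robust distribution on at most $|E|$ sets can be found with at most $|E|$ maximum weight independent set computations.
\end{corollary}

\begin{proof}
We may assume $w \neq 0$. The rounding depends only on $x$ modulo $1$, and the points $\log_2 w_e$ with $w_e > 0$ cut the circle $\reals/\ints$ into at most $|E|$ arcs. Inside an arc, $w^x$ changes only by a common factor. One set therefore serves the whole arc, and its probability is the length of the arc.

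It remains to find the set of Lemma~\ref{lem:peel} for a bit-function whose smallest positive value is $\tau$. Lower every positive weight by $\tau/(|E|+1)$, compute a maximum weight independent set, and discard its elements of weight $0$. Before the change, the weight of every set is a multiple of $\tau$, and each set loses less than $\tau$. So the change only breaks ties, in favor of fewer elements.
\end{proof}

List the weights of each independent set in non-increasing order, padded with zeros, and compare these lists lexicographically. In~\cite{MSS}, a system is called \emph{good} if its lexicographically maximal sets are $1$-robust for every positive bit-function.

\begin{corollary}\label{cor:good}
A system is good if and only if it is bit-concave. In particular, Theorem~\ref{thm:main} applies to every good system.
\end{corollary}

\begin{proof}
Let $\calI$ be bit-concave, let $A$ be as in Lemma~\ref{lem:peel}, and let $L$ be lexicographically maximal. If their lists first differed at position $k$, we would have $w(L_k) > w(A_k) = \OPT_k$, which is impossible. So the lists agree and $L$ is $1$-robust. Conversely, the list of a $1$-robust set is the sequence of increments of $\OPT$, which is therefore non-increasing.
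\end{proof}

\begin{remark}
For matchings and matroid intersection, the fact that $A$ is lexicographically maximal can also be read off from~\cite{BKYY}, since lowering powers of $2$ by a small constant pushes their ratios above $2$. Suppressing elements by giving them tiny weights, the device behind our use of the value $0$, appears in the treatment of deletions in~\cite[Section~2.2]{MSS}.
\end{remark}

\subsection{Examples of bit-concave systems}\label{sec:examples}

To finish, we verify~\eqref{eq:concave} for the systems named in Theorem~\ref{thm:main}. It holds there for all non-negative weights; compare~\cite[Section~2.3]{MSS} and Calvillo~\cite{Calvillo}. Let $X$ and $Y$ attain $\OPT_k$ and $\OPT_{k+2}$, respectively. If $|Y| \leq k+1$, then $\OPT_{k+2} = \OPT_{k+1} \geq \OPT_k$ and we are done. So assume $|Y| = k+2$.

\subsubsection*{Matchings}
Since $|Y| > |X|$, some component $C$ of $X \triangle Y$ is a path with one more edge from $Y$ than from $X$. The matchings $X \triangle C$ and $Y \triangle C$ have at most $k+1$ edges each, and their weights add up to $w(X) + w(Y)$. This gives~\eqref{eq:concave}.

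\subsubsection*{Strong $2$-exchange systems and $b$-matchings}
In a \emph{strong $2$-exchange system}~\cite{Ward}, any two independent sets $X, Y$ admit a bipartite graph $H$ of maximum degree at most $2$, with sides $X \setminus Y$ and $Y \setminus X$, such that
\[
  Z \cup (Y \setminus N_H(Z)) \in \calI \qquad \text{for all } Z \subseteq X \setminus Y.
\]
Here $N_H(Z)$ is the set of neighbors of $Z$. The components of $H$ are paths and even cycles, so one of them has a vertex set $C$ with $|C \cap Y| = |C \cap X| + 1$. The choices $Z = C \cap X$ and $Z = X \setminus (Y \cup C)$ yield independent supersets of $Y \triangle C$ and $X \triangle C$, respectively. We conclude as for matchings.

The $b$-matchings of a graph, that is, the edge sets with degree at most $b_v$ at each vertex $v$, form such a system. At each vertex, pair incident edges of $X \setminus Y$ with incident edges of $Y \setminus X$ until one kind runs out, and let $H$ join paired edges. The set $Z \cup (Y \setminus N_H(Z))$ contains at most one edge of each pair, so its degree at $v$ is at most $\max\{\deg_X(v), \deg_Y(v)\} \leq b_v$.

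\subsubsection*{Matroid intersection}
By Edmonds' theorem~\cite[Section~41.4]{Schrijver}, the convex hull of the incidence vectors of the common independent sets of two matroids with rank functions $r_1, r_2$ is
\[
  \{z \in \reals_+^E \,:\, z(U) \leq r_i(U) \text{ for all } U \subseteq E \text{ and } i = 1,2\}.
\]
The average $z$ of the incidence vectors of $X$ and $Y$ satisfies $z(U) \leq \min\{r_i(U), k+1\}$, and these minima are again matroid rank functions. Applying the theorem to them writes $z$ as a convex combination of common independent sets of size at most $k+1$. Hence $(w(X) + w(Y))/2 \leq \OPT_{k+1}$.

\section{Conclusion}

In a bit-concave system, a smallest maximum weight set for a bit-function stays optimal for its size as its lightest elements are removed. Together with random rounding, this observation is all that the guarantee $1/\ln(4)$ requires. The applications in~\cite{MSS} to priority matchings and asymptotic robustness build on this guarantee, and we have not revisited them. Our argument does not narrow the gap between $1/\ln(4)$ and the upper bound $(1 + 1/\sqrt{2})/2$ of~\cite{MSS}.

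\begin{thebibliography}{10}

\bibitem{BKYY}
K.~B\'erczi, T.~Kir\'aly, Y.~Yamaguchi, and Y.~Yokoi.
Approximation by lexicographically maximal solutions in matching and matroid intersection problems.
\emph{Theoretical Computer Science}, 910:48--53, 2022. arXiv:2107.09897.

\bibitem{Calvillo}
G.~Calvillo.
The concavity and intersection properties for integral polyhedra.
\emph{Annals of Discrete Mathematics}, 8:221--228, 1980.

\bibitem{ELMS}
L.~Epstein, A.~Levin, J.~Mestre, and D.~Segev.
Improved approximation guarantees for weighted matching in the semi-streaming model.
\emph{SIAM Journal on Discrete Mathematics}, 25(3):1251--1265, 2011. arXiv:0907.0305.

\bibitem{FKM}
R.~Fujita, Y.~Kobayashi, and K.~Makino.
Robust matchings and matroid intersections.
\emph{SIAM Journal on Discrete Mathematics}, 27(3):1234--1256, 2013.

\bibitem{HR}
R.~Hassin and S.~Rubinstein.
Robust matchings.
\emph{SIAM Journal on Discrete Mathematics}, 15(4):530--537, 2002.

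\bibitem{KM}
N.~Kakimura and K.~Makino.
Robust independence systems.
\emph{SIAM Journal on Discrete Mathematics}, 27(3):1257--1273, 2013.

\bibitem{KT}
Y.~Kobayashi and K.~Takazawa.
Randomized strategies for cardinality robustness in the knapsack problem.
\emph{Theoretical Computer Science}, 699:53--62, 2017.

\bibitem{MSS}
J.~Matuschke, M.~Skutella, and J.~A.~Soto.
Robust randomized matchings.
\emph{Mathematics of Operations Research}, 43(2):675--692, 2018. Section numbers refer to arXiv:1705.06631.

\bibitem{Schrijver}
A.~Schrijver.
\emph{Combinatorial Optimization: Polyhedra and Efficiency}.
Springer, 2003.

\bibitem{Ward}
J.~Ward.
\emph{Oblivious and Non-Oblivious Local Search for Combinatorial Optimization}.
PhD thesis, University of Toronto, 2012.

\end{thebibliography}

\end{document}
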